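\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dc}{\#^{\mathrm{dc}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cset}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[A Short Proof of Hanson's Characterization]{A Short Proof of Hanson's Partial Baldwin-Lachlan Characterization}
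\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C66, 03C35, 03C45}
\keywords{continuous logic, categoricity, Vaughtian pairs, minimal sets}

\begin{abstract}
Hanson proved a Baldwin-Lachlan characterization for countable continuous theories that have an approximately minimal set, or imaginary, over a prime model. Such a theory is inseparably categorical exactly when it has no Vaughtian pairs of a suitable kind.

We give a short proof of the whole theorem. We show directly that inseparable models are saturated, so no pregeometry, dimension, or prime model over a set is needed. The proof also shows that dictionaricness is a redundant hypothesis in the version for imaginaries.
\end{abstract}

\maketitle

\section{Introduction}

Baldwin and Lachlan \cite{BL} proved that a countable discrete theory is uncountably categorical exactly when it is $\omega$-stable and has no Vaughtian pairs. In continuous logic these conditions are still necessary \cite{BY,Noquez}, but Hanson \cite{Hanson} showed that they are no longer sufficient. His main theorem recovers a characterization when there is an approximately minimal set over a prime model. Categoricity is then equivalent to having no open-in-definable Vaughtian pairs, and also to being dictionaric and having no definable Vaughtian pairs. A second part of the theorem treats imaginaries.

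Hanson's proof, the only one we know of, follows the classical plan. It produces a strongly minimal set, develops its dimension theory, and presents each model as prime over a basis, with the support of a substantial theory of definable sets. We prove the same theorem (Theorem~\ref{thm:main}) by a shorter route. To realize a type in a model $\N$, we embed $\N$ into a model that realizes the type, in such a way that the image contains the whole minimal set. As there are no Vaughtian pairs, the embedding is onto.

\subsection{Overview}

Section~\ref{sec:prelim} lists what we assume. This is textbook material together with the continuous Morley theorem (Fact~\ref{fact:morley}). As in \cite{Hanson}, the latter is used only to draw consequences from categoricity. No result of \cite{Hanson} is assumed.

Section~\ref{sec:VP} shows that categorical theories have no Vaughtian pairs. It also turns an open Vaughtian pair into a definable one by passing to a quotient. This removes the need for a normal form for imaginaries and for any transfer of dictionaricness to $T^{\mathrm{eq}}$.

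Section~\ref{sec:dict} proves, straight from the definition, the two facts about dictionaric theories that the theorem requires.

Section~\ref{sec:cat} proves categoricity in three steps.
\begin{itemize}
\item A covering argument replaces the approximately minimal set by a minimal set $E$. It bypasses relative definability, pre-minimal types, and the extension lemma of \cite[\S4.2]{Hanson}.
\item \L o\'s's theorem, applied to one pair of models, shows that $E$ stays minimal over every larger model.
\item The embedding described above shows that inseparable models are saturated. This takes the place of the pregeometry, of dimension, and of prime models over sets.
\end{itemize}
Several of the arguments adapt earlier ones, and we indicate their sources as we go.

\section{Preliminaries}\label{sec:prelim}

Our reference for continuous logic is \cite{BBHU}. The definitions that enter the main theorem are those of \cite{Hanson}.

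\begin{conv}
Throughout, $T$ is a countable complete theory whose models are not compact. Its home sort is $H$ and its monster model is $\fC$. Models are metrically complete. A \emph{formula} over $A$ is any continuous real function on a type space over $A$. Each formula involves only countably many parameters and is uniformly continuous for the metric.
\end{conv}

\begin{conv}
The \emph{(imaginary) sorts} are generated from $H$ by finite or countable products, definable subsets, and completed quotients by definable pseudo-metrics. Parameters are allowed, as they are in \cite[\S5.2.1]{Hanson}, where a set definable over the prime model is treated as a sort. When a sort is under discussion, parameter sets are understood to contain the countably many parameters that define it. We add the sort to the language without comment. Doing so does not change the density character of any model, and elementary embeddings over those parameters extend to it uniquely.
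\end{conv}

\subsection{Notation}

\begin{nota}
Let $I$ be a sort.
\begin{enumerate}[label=(\roman*)]
\item $S_I(A)$ is the space of types of sort $I$ over $A$, and $S_n(A)=S_{H^n}(A)$. Topological terms refer to the logic topology unless the metric is mentioned. We identify a point of $I(\M)$ with its type over $\M$.
\item $\cset{\varphi<r}$, $\cset{\varphi\le r}$, and so on are the sets of types satisfying the given condition. A \emph{zeroset} is a set $\cset{\varphi=0}$.
\item For $X\subseteq S_I(A)$, the set of realizations of $X$ in $\M$ is $X(\M)$. We keep the name $X$ for the corresponding set of types over a larger parameter set.
\item $d(x,X)$ is the distance from $x$ to $X(\fC)$. The sets of types on which it is $<\e$ and $\le\e$ are $X^{<\e}$ and $X^{\le\e}$.
\item $\dc\M$ is the density character of $\M$.
\end{enumerate}
\end{nota}

\subsection{Basic Facts and Definitions}

A closed set $X\subseteq S_I(A)$ is \emph{definable} if $d(x,X)$ is a formula over $A$.

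\begin{fact}[see {\cite[\S9]{BBHU}}]\label{fact:def}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A closed set $X$ is definable if and only if $X^{<\e}$ is a neighborhood of $X$ for every $\e>0$.
\item The infimum of a formula over a definable set is a formula, and it can be computed in any model containing the parameters.
\item Let $X$ be a sort or a definable set, defined over $\M$. Then $X(\M^{\cU})=X(\M)^{\cU}$ for every ultrafilter $\cU$. If $\N$ is the completed union of an elementary chain of models $\M_\alpha\succeq\M$, then $\bigcup_\alpha X(\M_\alpha)$ is metrically dense in $X(\N)$.
\end{enumerate}
\end{fact}

Part (iii) follows by induction on the construction of $X$. For a subset, use (ii). In a product, finitely many coordinates determine a point up to $\e$. A quotient map is uniformly continuous and has dense image.

A type, or a closed set of types, over $A$ is \emph{algebraic} if its realizations in $\fC$ form a metrically compact set. For any one model $\M\supseteq A$, this holds if and only if all of those realizations lie in $\M$ \cite[\S10]{BBHU}. In particular, the non-algebraic types over $\M$ are the types not realized in $\M$.

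We use two more facts about ultrapowers. Every elementary extension of $\M$ embeds elementarily over $\M$ into an ultrapower of $\M$ (Frayne's lemma). Also, if $\M\prec\N$ is proper then so is $\M^{\cU}\prec\N^{\cU}$, because $d(a,\M^{\cU})=d(a,\M)$ for $a\in\N$.

An inseparable model $\N$ is \emph{saturated} if it realizes every type over every subset of size less than $\dc\N$. It then realizes such types in all imaginary sorts. By back-and-forth, two saturated models of the same density character that contain a countable set $A$ are isomorphic over $A$.

\begin{fact}[{\cite[Thm.\ 5.2]{BY}, \cite[Thm.\ 8.2]{SU}}]\label{fact:morley}
Suppose that $T$ is $\kappa$-categorical for some uncountable $\kappa$. Then $T$ is $\omega$-stable, that is, $S_n(A)$ is metrically separable for all $n$ and all countable $A$. Moreover, every inseparable model of $T$ is saturated.
\end{fact}

\section{Vaughtian Pairs}\label{sec:VP}

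\begin{defn}
Let $A$ be countable and let $X\subseteq S_I(A)$ contain a non-algebraic type. A \emph{Vaughtian pair over $X$} is a proper elementary extension $\M\prec\N$ with $A\subseteq\M$ and $X(\M)=X(\N)$. The pair is \emph{definable}, \emph{open}, or \emph{open-in-definable} if $X$ is, respectively, definable, open, or relatively open in a definable set.

When we say that $T$ has no Vaughtian pairs of some kind we mean $I=H$, and when we say this of $T^{\mathrm{eq}}$ we allow every sort $I$. If neither a kind nor a set is named, definable pairs are meant.
\end{defn}

The following result is due to Noquez \cite{Noquez} for the home sort and to Hanson \cite[\S3]{Hanson} in general. We use the elementary chain familiar from the two-cardinal theorems of Vaught and Chang (see \cite{CK}). By starting it at an inseparable model, we get all the isomorphisms we need from saturation.

\begin{prop}\label{prop:noVP}
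If $T$ is $\kappa$-categorical for some uncountable $\kappa$, then $T^{\mathrm{eq}}$ has no Vaughtian pairs.
\end{prop}

\begin{proof}
Suppose that $\M\prec\N$ is a Vaughtian pair over a definable set $X\subseteq S_I(A)$. By Fact~\ref{fact:def}(iii), so is every ultrapower of this pair, and we may therefore assume that $\lambda=\dc\M$ is uncountable. After shrinking $\N$ we may also assume that $\dc\N=\lambda$. By Fact~\ref{fact:morley}, any model of density character $\lambda$ containing $A$ is isomorphic to $\M$ over $A$. Hence it has a proper elementary extension of density character $\lambda$ with no new points in $X$.

Starting from $\M_0=\M$, build a chain $(\M_\alpha)_{\alpha\le\lambda^+}$ by taking such extensions at successors and completed unions at limits. By Fact~\ref{fact:def}(iii), $X(\M_\alpha)=X(\M)$ for all $\alpha$. Any $\lambda$ points of $\M_{\lambda^+}$ lie in a single earlier model, so $\dc\M_{\lambda^+}=\lambda^+$. By Fact~\ref{fact:morley} again, $\M_{\lambda^+}$ realizes every type over $\M$. But $X$ contains a type over $\M$ that is not realized in $\M$, which is a contradiction.
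\end{proof}

In the presence of imaginaries, an open set can be traded for a whole sort by collapsing its complement to a point.

\begin{prop}\label{prop:collapse}
If $T^{\mathrm{eq}}$ has no Vaughtian pairs, then it has no open Vaughtian pairs.
\end{prop}

\begin{proof}
Let $\M\prec\N$ be a Vaughtian pair over an open set $U\subseteq S_I(A)$, and let $q\in U$ be non-algebraic. Choose a formula $\psi:S_I(A)\to[0,1]$ that vanishes outside $U$ and has $\psi(q)=1$. Put
\begin{align*}
d'(x,y)&=d(x,y)+|\psi(x)-\psi(y)|,\\
\rho(x,y)&=\min\{d'(x,y),\ \psi(x)+\psi(y)\}.
\end{align*}
Since $d'$ is a metric and $0\le\psi(x)\le d'(x,y)+\psi(y)$, the formula $\rho$ is a pseudo-metric. Let $J$ be the sort $I/\rho$. On realizations of $q$ we have $\rho=\min\{d,2\}$, so the image of $q$ in $J$ is non-algebraic.

Let $a\in I(\N)$. If $\psi(a)>0$, then $a\in U(\N)=U(\M)$. If $\psi(a)=0$, then by elementarity
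\[
\inf_{b\in I(\M)}\rho(a,b)\le\inf_{b\in I(\M)}\psi(b)=0.
\]
In both cases the class of $a$ belongs to $J(\M)$. These classes are dense in $J(\N)$, so $J(\N)=J(\M)$. Thus $\M\prec\N$ is a Vaughtian pair over the whole sort $J$.
\end{proof}

\section{Dictionaric Type Spaces}\label{sec:dict}

\begin{defn}
$T$ is \emph{dictionaric} if, for all $n$ and $A$, each point of $S_n(A)$ has a neighborhood basis consisting of definable sets.
\end{defn}

The next result and the idea of its proof come from \cite[\S4.3]{Hanson}.

\begin{prop}\label{prop:dict}
If $T$ is $\omega$-stable, then it is dictionaric.
\end{prop}

\begin{proof}
Let $U\subseteq S_n(A)$ be open and let $q\in U$. Choose a formula $\psi$ with $\psi(q)=0$ and $\psi=1$ outside $U$. It is a formula over some countable $A_0\subseteq A$. Fix a countable base for the metric topology of $S_n(A_0)$, and choose $r\in(0,1)$ different from $\inf_B\psi$ for every $B$ in this base.

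Let $X=\cset{\psi\le r}$. Every basic set that meets $X$ also meets $\cset{\psi<r}$, so the latter is metrically dense in $X$. Hence for each $\e>0$ the set
\[
X^{<\e}=\cset{\psi<r}^{<\e}=\cset{\,\inf\nolimits_y\max\{\psi(y)-r,\ d(x,y)-\e\}<0\,}
\]
is open, and $X$ is definable. Viewed in $S_n(A)$, it is a neighborhood of $q$ contained in $U$.
\end{proof}

The following also results from the heredity of dictionaricness proved in \cite[\S4.2]{Hanson}. We obtain it from a single Hausdorff limit.

\begin{prop}\label{prop:shrink}
If $T$ is dictionaric and has no Vaughtian pairs, then it has no open-in-definable Vaughtian pairs.
\end{prop}

\begin{proof}
In $S_1(A)$, let $D$ be definable, let $U$ be open, and let $q\in D\cap U$ be non-algebraic. It suffices to find a definable $X$ with $q\in X\subseteq D\cap U$, since a Vaughtian pair over $D\cap U$ is then one over $X$.

Finite unions of definable sets are definable. So, by compactness, there is a definable set between any closed set and any open set containing it. Choose a definable $X_0$ with $q\in X_0\subseteq U$, and then $\e>0$ with $X_0^{\le4\e}\subseteq U$. Put $\e_k=2^{-k}\e$, and recursively choose definable sets with
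\[
D\cap X_k^{\le\e_k}\ \subseteq\ X_{k+1}\ \subseteq\ D^{<\e_{k+1}}\cap X_k^{<2\e_k}.
\]
Each $X_k$ contains $q$ and lies in $X_0^{\le4\e}$. For $k\ge1$, each point of $X_k(\fC)$ is within $\e_k$ of a point of $D(\fC)$, and that point belongs to $X_{k+1}(\fC)$. Thus the Hausdorff distance between $X_k(\fC)$ and $X_{k+1}(\fC)$ is at most $2\e_k$.

These sets therefore converge in the Hausdorff metric to a metrically closed set. Its distance function is the uniform limit of the formulas $d(x,X_k)$, so it is the set of realizations of a definable $X\subseteq S_1(A)$. In the limit we have $q\in X\subseteq D\cap X_0^{\le4\e}\subseteq D\cap U$.
\end{proof}

\section{Inseparably Categorical Theories with Minimal Sets}\label{sec:cat}

\subsection{Minimal Sets}

\begin{defn}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A set $X\subseteq S_I(A)$ is \emph{$({<}\e)$-algebraic} if $d(a,I(\M))<\e$ for every $a\in X(\fC)$ and every model $\M\supseteq A$.
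\item A definable set $D\subseteq S_I(A)$ is \emph{approximately minimal over $A$} if there is a formula $\varphi$ over $A$ with the following two properties. First, $D\cap\cset{\varphi=0}$ is non-algebraic. Second, whenever $F,G\subseteq D$ are disjoint zerosets over $A$ and $\e>0$, either $F\cap\cset{\varphi\le\e}$ or $G\cap\cset{\varphi\le\e}$ is $({<}\e)$-algebraic.
\item A definable set $E\subseteq S_I(\M)$ is \emph{minimal over $\M$} if exactly one of its types is not realized in $\M$.
\end{enumerate}
\end{defn}

The idea of replacing annuli around a type by finite nets is taken from \cite[\S5.1]{Hanson}. There the annuli lie in an auxiliary set supplied by the extension lemma. They can be taken in $D$ itself.

\begin{lem}\label{lem:minimal}
Let $\fP$ be a separable model. If $S_I(\fP)$ contains an approximately minimal set over $\fP$, then it contains a minimal set over $\fP$. If in addition $I=H^n$, then $S_1(\fP)$ also contains a minimal set over $\fP$.
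\end{lem}

\begin{proof}
Let $D$ and $\varphi$ be as in the definition, and pick $p\in D\cap\cset{\varphi=0}$ not realized in $\fP$. The compact space $S_I(\fP)$ is metrizable, so there is a formula $\theta\ge|\varphi|$ whose zeroset is $\{p\}$. The sets $\cset{\theta<\delta}$ form a neighborhood basis at $p$. Fix $k_0$ such that the realizations of $p$ have distance at least $2^{-k_0}$ from $I(\fP)$, and for $k\ge k_0$ put
\[
K_k=D\cap\cset{2^{-k-1}\le\theta\le2^{-k}}.
\]
The zerosets $\{p\}$ and $K_k$ are disjoint subsets of $D\cap\cset{\varphi\le2^{-k}}$. The first is not $({<}2^{-k})$-algebraic, so the second is. Hence the open balls $\cset{d(x,a)<2^{-k}}$ with $a\in I(\fP)$ cover $K_k$. Choose a finite subcover in which every ball meets $K_k$, and let $F_k$ be its set of centers. The set
\[
E=\{p\}\cup\bigcup_{k\ge k_0}F_k
\]
has $p$ as its only unrealized type. We check that it is closed and definable.

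Each point of $F_k$ is within $2^{-k}$ of a point where $\theta\le2^{-k}$. Since $\theta$ is uniformly continuous, every neighborhood of $p$ contains all but finitely many points of $E$. So $E$ is closed.

Let $\e>0$. The set $E^{<\e}$ contains the open ball $\cset{d(x,a)<\e}$ around each $a\in F_k$. To find a neighborhood of $p$ inside it, take $k\ge k_0$ with $2^{-k}\le\e/2$. Then
\[
D\cap\cset{\theta\le2^{-k}}=\{p\}\cup\bigcup_{j\ge k}K_j\subseteq E^{<\e/2}.
\]
By uniform continuity, for small enough $\delta\in(0,\e/2)$ each point of the open set $\cset{d(x,D)<\delta}\cap\cset{\theta<\delta}$ is within $\delta$ of $D\cap\cset{\theta\le2^{-k}}$. This open set contains $p$ and lies in $E^{<\e}$. By Fact~\ref{fact:def}(i), $E$ is definable.

If $I=H^n$, choose a coordinate projection $\pi$ for which $\pi(p)$ is not realized in $\fP$. The closed set $\pi(E)$ is definable, with distance function $\inf_{y\in E}d(x,\pi(y))$, and $\pi(p)$ is its only unrealized type.
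\end{proof}

The next lemma streamlines the argument with ultraproducts of pairs in \cite[\S5.1]{Hanson}, whose discrete ancestor is in \cite{BL}. Relatively open subsets of $E$ are allowed to have arbitrary countable parameter sets.

\begin{lem}\label{lem:strong}
Let $E$ be minimal over a separable model $\fP$, and suppose that there is no Vaughtian pair over any relatively open subset of $E$. If $\fP\preceq\M\prec\N$ and $\M\ne\N$, then $\N$ realizes every type in $E$ over $\M$.
\end{lem}

\begin{proof}
By hypothesis $E(\N)\ne E(\M)$, so it is enough to show that $E$ contains only one unrealized type over $\M$. Suppose that $q_0$ and $q_1$ are two, and choose a formula $\psi$ over $\M$ with $\psi(q_0)<0<\psi(q_1)$. The sets $E\cap\cset{\psi<0}$ and $E\cap\cset{\psi>0}$ are defined over a countable subset of $\M$, and each contains a non-algebraic type.

Embed $\M$ over $\fP$ into an ultrapower $\fP^{\cU}$, and let $\fQ$ be any proper elementary extension of $\fP$. The proper extension $\fP^{\cU}\prec\fQ^{\cU}$ is not a Vaughtian pair over either set. So there are $a,b\in E(\fQ^{\cU})\smallsetminus E(\fP^{\cU})$ with $\psi(a)<0<\psi(b)$. By Fact~\ref{fact:def}(iii), they are represented by families $(a_i)$ and $(b_i)$ in $E(\fQ)$. For $\cU$-almost all $i$, neither $a_i$ nor $b_i$ lies in $E(\fP)$, and so $\tp(a_i/\fP)=\tp(b_i/\fP)$ by minimality. By \L o\'s's theorem, $\tp(a/\fP^{\cU})=\tp(b/\fP^{\cU})$. This contradicts $\psi(a)\ne\psi(b)$.
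\end{proof}

\subsection{Saturation}

The device of building a model and an embedding together, and then showing that the embedding is onto, is known in the discrete setting. Grossberg and VanDieren use it for minimal types in abstract elementary classes \cite[Thm.\ 4.1]{GV}, and they point to Shelah \cite[Claim 5.6]{Shelah} for a similar result. See also \cite[\S9]{Usvyatsov} for saturation over a predicate. In the metric setting the model must be completed, and it is the definability of $E$ that keeps the completion from adding unwanted points to $E$.

\begin{prop}\label{prop:sat}
Let $E$ and $\fP$ be as in Lemma~\ref{lem:strong}. Then every inseparable $\N\succeq\fP$ is saturated.
\end{prop}

\begin{proof}
Let $\kappa=\dc\N$, and let $\{n_\alpha:\alpha<\kappa\}$ be dense in $\N$. Fix $A\subseteq\N$ with $|A|<\kappa$, and fix $b\in\fC$. We must realize $\tp(b/A)$ in $\N$. We may assume that $A$ is infinite and contains a dense subset of $\fP$, including the parameters of $E$. Any subset of $\N$ of size less than $\kappa$ that contains $A$ lies in a proper elementary submodel containing $\fP$. So Lemma~\ref{lem:strong} gives:
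\begin{itemize}
\item[$(\ast)$] $\N$ realizes every type in $E$ over every such subset.
\end{itemize}

We construct increasing sequences of partial elementary maps $f_\alpha$ from $\N$ to $\fC$ and of models $\fB_\alpha\supseteq\operatorname{ran}f_\alpha$, for $\alpha\le\kappa$. Both $|f_\alpha|$ and $\dc\fB_\alpha$ will be at most $|A|+|\alpha|$, which is less than $\kappa$ when $\alpha<\kappa$. Let $f_0$ be the identity on $A$, and let $\fB_0$ contain $A$ and $b$. At limits take the union of the maps and the completed union of the models.

At stage $\alpha+1$, choose a dense subset of $E(\fB_\alpha)$ of size at most $|A|+|\alpha|$, and add its points to the range of the map one at a time. To add a point $c$ to the current map $g$, pull $\tp(c/\operatorname{ran}g)$ back along $g$. Since $g$ fixes $A$, the result is a type in $E$ over $\operatorname{dom}g$. Realize it in $\N$ by $(\ast)$, and send the realization to $c$. When all these points have been added, use the saturation of $\fC$ to put $n_\alpha$ in the domain. This gives $f_{\alpha+1}$. Choose $\fB_{\alpha+1}\supseteq\fB_\alpha\cup\operatorname{ran}f_{\alpha+1}$ by L\"owenheim-Skolem.

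The domain of $f_\kappa$ is dense, so $f_\kappa$ extends to an elementary embedding $f:\N\to\fB_\kappa$. The metrically closed set $E(f(\N))$ contains a dense subset of $E(\fB_\alpha)$ for every $\alpha<\kappa$. By Fact~\ref{fact:def}(iii), it is all of $E(\fB_\kappa)$. There is no Vaughtian pair over $E$, so $f(\N)=\fB_\kappa$. Hence $f^{-1}(b)$ exists and realizes $\tp(b/A)$.
\end{proof}

\subsection{Main Theorem}

Apart from condition (ii)(d), the following is the theorem of \cite[\S5.2.1]{Hanson}.

\begin{thm}\label{thm:main}
Suppose that $T$ is countable and complete, that its models are not compact, and that it has a prime model $\fP$. Fix an uncountable cardinal $\kappa$.
\begin{enumerate}[label=(\roman*)]
\item If some $S_n(\fP)$ contains an approximately minimal set over $\fP$, then these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $T$ is $\kappa$-categorical;
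\item $T$ is dictionaric and has no Vaughtian pairs;
\item $T$ has no open-in-definable Vaughtian pairs.
\end{enumerate}
\item If $S_I(\fP)$ contains an approximately minimal set over $\fP$ for some imaginary sort $I$, then these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $T$ is $\kappa$-categorical;
\item $T$ is dictionaric and $T^{\mathrm{eq}}$ has no Vaughtian pairs;
\item $T^{\mathrm{eq}}$ has no open Vaughtian pairs;
\item $T^{\mathrm{eq}}$ has no Vaughtian pairs.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). In both parts this follows from Fact~\ref{fact:morley} and Propositions~\ref{prop:noVP} and~\ref{prop:dict}.

(b)$\Rightarrow$(c). In part (i) this is Proposition~\ref{prop:shrink}. In part (ii), (b) includes (d), and (d) implies (c) by Proposition~\ref{prop:collapse}.

(c)$\Rightarrow$(a). The prime model is separable, so Lemma~\ref{lem:minimal} gives a minimal set $E$ over $\fP$. In part (i) we take $E$ in the home sort, and in part (ii) we regard $E$ as a sort. Either way, (c) rules out Vaughtian pairs over relatively open subsets of $E$. Models of density character $\kappa$ exist because the models of $T$ are not compact. Each is isomorphic to an elementary extension of $\fP$, and so is saturated by Proposition~\ref{prop:sat}. Any two of them are therefore isomorphic.
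\end{proof}

\begin{rem}
Part (i) also holds if Vaughtian pairs of $T$ are allowed to use sets of $n$-tuples. This only strengthens (b) and (c), and the stronger conditions still follow from (a) by Propositions~\ref{prop:noVP}, \ref{prop:collapse}, and~\ref{prop:dict}.
\end{rem}

\end{document}
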